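# Pseudo-Deterministic Minimum Cut in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenneth-Mordoch showed that a canonical minimum cut of a weighted graph can be found in $O(m\log^2 n)$ time. We reduce pseudo-deterministic minimum cut to randomized minimum cut with constant overhead; the best previous reduction lost a factor of $O(\log n\log\log n)$. With the recent randomized algorithm of Gholami and Hajiaghayi, this gives a pseudo-deterministic algorithm running in optimal $O(m)$ time, or in $O(m\log n)$ time with high probability. We also find the canonical cut with high probability in $O(m+n^{1+\varepsilon})$ time. For $m\ge n^{1+\varepsilon}$, this improves the best known high-probability bound even for finding an arbitrary minimum cut.

## 1. Introduction

The input is a connected simple graph $G$ on $V=\{0,\dots,n-1\}$, where $n\ge2$, with $m$ edges and positive integer weights $w_e$. We use a word RAM with standard arithmetic and random words, in which a vertex name or a weight fits in a word. "With high probability" (whp) means with error at most $n^{-c}$ for any fixed $c$.

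A randomized algorithm is *pseudo-deterministic* [GG11] if, on each input, it returns one fixed solution with probability at least $2/3$.

### Previous results

Agarwala and Varma [AV26] reduced pseudo-deterministic minimum cut to $O(\log n\log\log n)$ calls to any randomized minimum cut algorithm. Kenneth-Mordoch [Ken26] obtained $O(m\log^2 n)$ time whp by building tie-breaking into the algorithm of [GMW20].

Since then, Gholami and Hajiaghayi [GH26, Theorem 2] have shown that some minimum cut can be found in $O(m)$ time with constant probability, and hence in $O(m\log n)$ time whp. For dense graphs, this matches the earlier whp bound $O(m\log n+n^{1+\varepsilon})$ of [GMW21].

| Algorithm | Canonical output | Error $1/3$ | Whp |
|---|---|---|---|
| [Ken26] | yes | $O(m\log^2n)$ | $O(m\log^2n)$ |
| [AV26] applied to [GH26] | yes | $O(m\log n\log\log n)$ | $O(m\log^2n)$ |
| [GH26] | no | $O(m)$ | $O(m\log n)$ |
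| **This paper** | yes | $O(m)$ | $O(\min\{m\log n,\ m+n^{1+\varepsilon}\})$ |

### New results

A *side* is a nonempty set $S\subseteq V\setminus\{0\}$. Let $d(S)$ be the weight of the edges leaving $S$, and let $\lambda=\min_S d(S)$. The *canonical side* $A^*$ is the side that lexicographically minimizes the key
$$(d(S),\ |S|,\ \min S).$$
It is unique by Lemma 4. Up to reversing the vertex order, this is the cut chosen in [AV26]. The rule in [Ken26] swaps the last two coordinates.

**Theorem 1 (constant-overhead reduction).** Let $\mathcal A$ be any algorithm that finds a minimum cut with probability at least a positive constant. For $0<\delta\le1/3$, one can find $A^*$ with probability at least $1-\delta$ using

- calls to $\mathcal A$ on graphs with $O(m\log(1/\delta))$ edges in total, and
- $O(m\log(1/\delta))$ additional time.

Both bounds hold in the worst case. Each call is on a connected simple graph with at most $n$ vertices and $2m$ edges, whose weights have $O(\log n)$ more bits than the input weights.

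Taking $\mathcal A$ from [GH26] gives the following.

**Corollary 2.** The canonical side can be found with probability at least $1-\delta$ in $O(m\log(1/\delta))$ time. In particular, weighted minimum cut has a pseudo-deterministic $O(m)$-time algorithm.

**Theorem 3 (high probability).** For every integer $2\le B\le n$, the canonical side can be found whp in time
$$O(m\log_B n+nB\operatorname{polylog}n).$$

Taking $B=\lceil n^{\varepsilon/2}\rceil$ gives $O(m+n^{1+\varepsilon})$ for every fixed $0<\varepsilon\le1$. Taking $B=\lceil\sqrt{m/n}\rceil$ gives $O(m\log n/\log(m/n))=o(m\log n)$ once $m/n$ exceeds a fixed power of $\log n$.

Only Corollary 2 depends on [GH26]. Theorems 1 and 3 do not.

Linear time is optimal. Join two very heavy trees by $\Theta(m)$ edges of weight 2 or 4, and attach a pendant edge of suitable odd weight. Finding the minimum cut then computes the majority of $\Theta(m)$ bits, which requires $\Omega(m)$ probes.

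### Methods and credit

For Theorem 1, we sample in linear time a vertex order in which a fixed minimum cut consists of $O(1)$ intervals in expectation (Section 3). This splits the problem into constantly many much smaller problems. Chan's randomized optimization technique [Cha99] then replaces binary search (Section 4).

The sampler uses successive forests as in [NI92] and a counting argument as in [KKT95]. Completing a partial forest on its quotient also appears in [GH26], whose algorithm likewise relies on trees that cross a minimum cut few times. We prove the sampling statement we need and claim no priority for it on its own.

Theorem 3 uses the tree packing of [Kar00] and the Monge-matrix framework of [MN20, GMW21]. Those algorithms spend $\Omega(m)$ time on each of $\Theta(\log n)$ trees. We show that a single data structure on the input graph serves all the trees (Section 5).

## 2. Preliminaries

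The following lemma and the star perturbation after it are from [AV26]. Let $\mathcal F$ be the family of sides minimizing $(d(S),|S|)$.

**Lemma 4.** The members of $\mathcal F$ are pairwise disjoint.

*Proof.* Suppose $A,A'\in\mathcal F$ intersect. Then $A\cap A'$ and $A\cup A'$ are sides. Submodularity gives $d(A\cap A')+d(A\cup A')\le2\lambda$, so $d(A\cap A')=\lambda$. Minimality of the size forces $A=A\cap A'=A'$. ∎

Multiply all weights by $n$. Then add 1 to the weight of $\{0,v\}$ for every $v\ne0$, creating the edge if necessary. A side $S$ now has weight $n\,d(S)+|S|$, and the number of edges has at most doubled.

**From now on, $G,w,d,\lambda,m$ refer to this perturbed graph.** It has three properties:

- Its minimum-cut sides are exactly the members of $\mathcal F$, which are disjoint and of equal size.
- $A^*$ is the member of $\mathcal F$ with the smallest least element.
- Vertex 0 is adjacent to every other vertex.

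The key of a side can be computed in $O(m)$ time. If we make independent runs and keep the side with the least key, we obtain $A^*$ whenever any run finds it. We refer to this as *amplification*.

For a linear order $\pi$ of the vertices, let $\operatorname{cr}_\pi(S)$ be the number of consecutive pairs with exactly one vertex in $S$. If $\pi$ is a preorder of a tree $T$, then
$$\operatorname{cr}_\pi(S)\le 2\cdot\#\{\text{edges of }T\text{ leaving }S\}.\tag{1}$$
This holds because the tree paths between consecutive vertices use each edge at most twice.

Section 3 uses three standard tools.

- A minimum or maximum spanning forest can be found in expected linear time [KKT95].
- Union–find takes linear total time when the unions follow the edges of a tree known in advance [GT85].
- After $O(k)$ preprocessing, one can sample from $k$ weighted items in expected $O(1)$ time by the alias method [Vos91].

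## 3. A low-crossing order in linear time

**Proposition 5.** Given any connected weighted graph with $m$ edges and its minimum cut value $\lambda$, one can sample in expected $O(m)$ time a vertex order $\pi$ such that every cut $S$ satisfies
$$\mathbb E[\operatorname{cr}_\pi(S)]\le c_0\,d(S)/\lambda,\qquad c_0=1152.$$

We build a random spanning tree in rounds of contraction. Lemma 6 lets us avoid relabelling every edge in every round. Lemma 7 keeps the rounds from each contributing a constant to the crossing number.

### 3.1 Grouping the ends of light edges

**Lemma 6.** In expected $O(m)$ time one can construct a multigraph $H$ on the same vertices, with at most $m$ edges and possibly with loops, such that:

- **(a)** Every edge $e$ has weight $x_e=2^{-i}$ for an integer $0\le i\le\log_2m$, called its *class*.
- **(b)** Every cut satisfies $1/2\le d_H(S)\le6\,d(S)/\lambda$.
- **(c)** The ends of the class-$i$ edges are partitioned into $O(m2^{-i/4})$ *groups*, and all ends in a group lie at the same vertex.

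*Proof.* Delete the edges with $w_e<\lambda/(2m)$. Their total weight is less than $\lambda/2$. For each remaining edge, let $x_e$ be the least power of two that is at least $\min\{1,2w_e/\lambda\}$. This gives (a). One division and a table of $O(m)$ logarithms determine each class.

The resulting cut function $d_x$ satisfies
$$1\le d_x(S)\le4\,d(S)/\lambda.\tag{2}$$

Compute a maximum spanning tree $T$ for the weights $x$, and fix a preorder of $T$. For each class $i$, let $T_i$ be the forest of tree edges of weight at least $2^{-i/2}$.

Suppose $T_i$ is disconnected. Every edge leaving one of its components has weight less than $2^{-i/2}$. By (2), at least $2^{i/2}$ edges leave each component. Hence $T_i$ has at most $2m2^{-i/2}$ components. This bound also holds if $T_i$ is connected, since $2^i\le m$.

In each component of $T_i$, list the ends of class-$i$ edges in the preorder of their vertices. Cut the list into consecutive groups of
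$$g_i=\lceil2^{\lfloor i/4\rfloor-5}\rceil$$
ends, where the last group may be smaller. Move every end to the vertex of the first end in its group. Doing this for all classes defines $H$. Class $i$ has at most $2m/g_i+2m2^{-i/2}$ groups, which proves (c).

For (b), fix a cut $S$. Call a group *mixed* if, before the move, it had ends both inside and outside $S$. At most $2^{i/2}d_x(S)$ edges of $T_i$ leave $S$. The preorder of $T$ restricts to a preorder of each component of $T_i$. So by (1), class $i$ has at most $2\cdot2^{i/2}d_x(S)$ mixed groups.

An end can change sides only if its group is mixed. Each group moves at most $g_i-1\le2^{i/4}/32$ ends. Therefore
$$|d_H(S)-d_x(S)|\le\sum_{i\ge0}2^{-i}\cdot\frac{2^{i/4}}{32}\cdot2\cdot2^{i/2}d_x(S)=\frac{d_x(S)}{16}\sum_{i\ge0}2^{-i/4}\le\frac{d_x(S)}2.$$
Together with (2), this proves (b).

For the running time, process the classes in increasing order. The forests $T_i$ grow inside the known tree $T$, so [GT85] finds the component of every end in $O(m)$ total time. One radix sort by class, component and preorder number produces all the lists. ∎

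### 3.2 One round

A forest *spans* an edge if the edge's endpoints lie in one component of the forest. Loops are always spanned.

**Lemma 7.** Consider a multigraph with $N$ vertices and edge weights $x_e$. Let $M\ge\sum_ex_e$ and $L$ be positive integers. Suppose that in expected $O(1)$ time we can make a *draw*, which returns each edge $e$ with probability $x_e/M$ and otherwise returns nothing. Then in expected $O(L^2(M+N))$ time we can sample a forest $F$ such that:

- **(a)** Every non-loop edge $e$ satisfies $\Pr[e\in F]\le32x_e\big(\Pr[F\text{ spans }e]+1/L\big)$.
- **(b)** The expected total weight of the edges not spanned by $F$ is at most $N/16$.

*Proof.* Consider independent draws and initially empty forests $F_1,F_2,\dots$. Insert each drawn non-loop edge into the first forest that does not span it. Write $F_j(t)$ for the $j$th forest after $t$ draws. An edge inserted into $F_{j+1}$ is already spanned by $F_j$. Hence every edge spanned by $F_{j+1}(t)$ is spanned by $F_j(t)$.

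Put $\beta=16M$. Independently of each other and of the draws, choose $J$ uniformly from $\{1,\dots,L\}$ and choose $Z\ge0$ with $\Pr[Z=z]=2^{-z-1}$. Output
$$F=F_J\big(\beta(J+Z)\big).$$

*Running time.* Make $\beta(J+Z)$ draws and use their times as costs. Then $F_1$ is the minimum spanning forest of the draws, $F_2$ is that of the remaining draws, and so on. We need $J\le L$ such computations, and the expected number of draws is $O(LM)$.

*Part (a).* Let $q_j(t)=\Pr[F_j(t)\text{ spans }e]$, and set $q_0(t)=1$. Draw $t+1$ inserts $e$ into $F_j$ exactly when it returns $e$ and $F_j(t)$ is the first forest not spanning $e$. This happens at most once for each $j$. Thus
$$\Pr[e\in F_j(u)]=\frac{x_e}{M}\sum_{t=0}^{u-1}\big(q_{j-1}(t)-q_j(t)\big).$$

Fix $z$ and put $u_j=\beta(j+z)$. The sum over $j$ telescopes:
$$
\begin{aligned}
\sum_{j=1}^L\sum_{t<u_j}\big(q_{j-1}(t)-q_j(t)\big)
&=u_1+\sum_{j=1}^{L-1}\ \sum_{u_j\le t<u_{j+1}}q_j(t)-\sum_{t<u_L}q_L(t)\\
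&\le\beta(1+z)+\beta\sum_{j=1}^Lq_j\big(\beta(j+z+1)\big).
\end{aligned}
$$
The inequality uses that each $q_j$ is nondecreasing.

Multiply by $x_e/(ML)$ and average over $z$. Since $\mathbb E[1+Z]=2$, we get
$$\Pr[e\in F]\le16x_e\Big(\frac2L+\mathbb E\big[q_J(\beta(J+Z+1))\big]\Big).$$
Because $\Pr[Z=z]=2\Pr[Z=z+1]$, the last expectation is at most
$$2\,\mathbb E[q_J(\beta(J+Z))]=2\Pr[F\text{ spans }e].$$

*Part (b).* Condition on $J=j$ and $Z=z$, and let $u=\beta(j+z)$. Let $U(t)$ be the weight of the edges not spanned by $F_j(t)$. This is nonincreasing in $t$.

Given the first $t$ draws, the next draw is inserted into one of $F_1,\dots,F_j$ with probability $U(t)/M$. These forests hold at most $jN$ edges in total. Hence $u\,\mathbb E[U(u)]/M\le jN$. Since $u\ge16Mj$, we obtain $\mathbb E[U(u)]\le N/16$. ∎

### 3.3 Proof of Proposition 5

Start with the graph $H$ of Lemma 6. In round $r=1,2,\dots$, apply Lemma 7 with $L=r^2$ and contract the resulting forest. Stop when one vertex remains. The chosen edges form a spanning tree $T^*$ of $H$. Output a preorder $\pi$ of $T^*$.

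*Progress.* Let $N_r$ be the number of vertices and $W_r$ the weight of the non-loop edges at the start of round $r$. Set $W_r=0$ after termination.

If round $r$ is executed, Lemma 6(b) gives $N_r\le4W_r$ and $W_r\ge1/2$. By Lemma 7(b), $\mathbb E[W_{r+1}]\le\mathbb E[W_r]/4$, so
$$\mathbb E[W_r]\le m\,4^{1-r}.\tag{3}$$
Round $r$ is executed with probability at most $2\,\mathbb E[W_r]$. The expected number of rounds is therefore $O(\log(2m))$.

*Crossings.* Apply Lemma 7(a), conditioned on the past, in each round that starts with $e$ as a non-loop. An edge becomes a loop only once, so
$$\Pr[e\in T^*]\le32x_e\sum_{r\ge1}\Big(\Pr[e\text{ becomes a loop in round }r]+\frac1{r^2}\Big)\le96x_e.$$
By (1) and Lemma 6(b),
$$\mathbb E[\operatorname{cr}_\pi(S)]\le192\,d_H(S)\le1152\,d(S)/\lambda.$$

*Implementation.* Keep one array of edges per class. At the start of round $r$, the arrays are stored as follows.

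- A class $i<r$ is *explicit*. Its array holds only its non-loop edges, each with its current endpoints. There are at most $2^rW_r$ explicit edges.
- A class $i\ge r$ is *implicit*. Its array holds all its edges, including loops. Each end points to its group, and each group stores its current vertex. The implicit classes have total weight at most $m2^{-r}$ and have $O(m2^{-r/4})$ groups.

Apply Lemma 7 to the stored edges, with $M$ equal to their total weight rounded up. Then $M=O(W_r+m2^{-r})$. To make a draw, choose a class (or nothing) by the alias method, and then choose a uniform entry of its array.

After the round, update the endpoints of the explicit edges and the vertices of the implicit groups. Then make class $r$ explicit and discard all explicit loops.

Let $m_r$ be the number of class-$r$ edges of $H$. Conditioned on the past, an executed round $r$ takes expected time
$$O\big(r^4(W_r+m2^{-r})+2^rW_r+m2^{-r/4}+m_r+\log(2m)\big).$$
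By (3), the bound on the number of rounds, and $\sum_rm_r\le m$, the expected total is $O(m)$. ∎

## 4. The reduction: proof of Theorem 1

Assume for now that $\lambda$ is known.

A *quotient* $Q$ is obtained from $G$ by contracting the parts of a partition of $V$, deleting loops and merging parallel edges. The parts need not be connected. Each part $X$ stores $|X|$ and $\min X$. The *root* is the part containing 0, and it is adjacent to every other part.

Write $m_Q$ for the number of edges of $Q$. Let $\mathcal F(Q)$ consist of the members of $\mathcal F$ that are unions of parts, and define
$$\operatorname{val}(Q)=\min\{\min A: A\in\mathcal F(Q)\}.$$
The value is $\infty$ if $\mathcal F(Q)$ is empty. If it is finite, then $Q$ has minimum cut value $\lambda$, and by Lemma 4 a unique set $A_Q\in\mathcal F(Q)$ attains it. In particular, $A_G=A^*$.

### 4.1 A one-sided test

**Lemma 8.** There is a procedure $\mathrm{Test}(Q,b)$ that always rejects if $\operatorname{val}(Q)\ge b$, and accepts with probability at least $7/8$ if $\operatorname{val}(Q)<b$. It uses $O(m_Q+1)$ time and $O(1)$ calls to $\mathcal A$ on reweighted copies of $Q$.

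*Proof.* Reject if $Q$ has only one part. Otherwise, multiply all weights by $n$. For each non-root part $X$, add $|X|-\mathbf 1[\min X<b]$ to the edge between $X$ and the root.

A side $S$ that is a union of parts now has weight
$$n\,d(S)+|S|-k(S),$$
where $k(S)$ counts its parts with least element below $b$. Note that $0\le|S|-k(S)<n$.

Run $\mathcal A$ a sufficiently large constant number of times. Accept if some returned side has $d(S)=\lambda$ and $\min S<b$. Such a side certifies that $\operatorname{val}(Q)<b$.

Conversely, suppose $\operatorname{val}(Q)<b$. Every minimum side $S$ of the reweighted graph has $d(S)=\lambda$, so it lies in $\mathcal F(Q)$. All members of $\mathcal F(Q)$ have the same size, so $S$ maximizes $k$ among them. Hence $k(S)\ge1$, and any successful run of $\mathcal A$ causes acceptance. ∎

### 4.2 Splitting a quotient

Set $\kappa=8c_0$. Choose an integer constant $h$ so large that
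$$2\rho\cdot\frac{3\kappa}{h}\le\frac12,\qquad\text{where }\rho=\kappa\log_{4/3}(2h)+5.\tag{4}$$

**Lemma 9.** Suppose $\operatorname{val}(Q)<\infty$ and $m_Q>2h^3$. In expected $O(m_Q)$ time one can construct a list of at most $(2h)^\kappa$ quotients of $Q$, each with at most $3\kappa m_Q/h$ edges. With probability at least $7/8$, some listed quotient $Q'$ has $A_Q\in\mathcal F(Q')$.

*Proof.* Order the vertices of $Q$ by Proposition 5. In this order, tile $[0,2m_Q)$ with half-open intervals, giving each vertex a length equal to its number of incident edges. Mark the $h$ multiples of $2m_Q/h$ in this range.

Each vertex whose interval contains a mark forms a *block* by itself. Each maximal run of the other vertices also forms a block. There are at most $2h$ blocks, and every non-singleton block is incident to at most $2m_Q/h$ edges.

For every $\kappa$-tuple $I$ of blocks, with repetitions allowed, form $Q_I$ by contracting each block outside $I$ to a single vertex. Using radix sort to merge parallel edges, this takes $O(m_Q)$ time per tuple.

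An edge of $Q_I$ either touches a non-singleton block of $I$ or joins two vertices that are whole blocks. Thus $Q_I$ has at most
$$2\kappa m_Q/h+2h^2\le3\kappa m_Q/h$$
edges.

By Markov's inequality, $\operatorname{cr}_\pi(A_Q)\le\kappa$ with probability at least $7/8$. In that case $A_Q$ splits at most $\kappa$ blocks. Any tuple $I$ containing those blocks has $A_Q\in\mathcal F(Q_I)$. ∎

### 4.3 The recursion

The following procedure is called only when $\operatorname{val}(Q)<\infty$. It returns a member of $\mathcal F(Q)$, represented as a list of parts, or nothing.

**Solve$(Q)$**

1. If $m_Q\le2h^3$, find $A_Q$ by exhaustive search and return it.
2. Construct the list of Lemma 9. Start with no incumbent and with $b=\infty$.
3. Process the list in uniformly random order. For each $Q'$, run $\mathrm{Test}(Q',b)$. If it accepts, run $\mathrm{Solve}(Q')$ twice, independently. Whenever a returned side $A$ has $\min A<b$, make $A$ the incumbent and set $b=\min A$.
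4. Return the incumbent, if there is one.

By Lemma 8, every recursive call satisfies the precondition. Define the *cost* of a run as its time outside $\mathcal A$ plus the total number of edges in its calls to $\mathcal A$.

**Lemma 10.** $\mathrm{Solve}(Q)$ returns $A_Q$ with probability at least $1/2$ and has expected cost $O(m_Q)$.

*Proof.* We use induction on $m_Q$. The base case has constant size. By (4), every listed quotient has fewer edges than $Q$.

*Correctness.* Except with probability $1/8$, some listed $Q'$ has $A_{Q'}=A_Q$. Fix one such $Q'$.

When $Q'$ is processed, either $A_Q$ is already the incumbent or $\operatorname{val}(Q')<b$. In the second case, the test fails with probability at most $1/8$. If it accepts, both recursive calls fail with probability at most $1/4$. Once $A_Q$ is the incumbent, it is never replaced. The total error is at most $1/8+1/8+1/4=1/2$.

*Number of recursive calls.* Condition on the list. Call an unprocessed entry $Q'$ *promising* if $\operatorname{val}(Q')<b$. Other entries cause no recursion, do not change $b$, and never become promising.

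Suppose $k$ entries are promising. The next promising entry $Q'$ to be processed is uniform among them. Whichever it is, $b$ drops to $\operatorname{val}(Q')$ with probability at least $\frac78\cdot\frac34>\frac12$. In that event, only entries of strictly smaller value remain promising. Averaged over $Q'$, there are at most $k/2$ such entries.

The expected number of promising entries afterwards is therefore at most
$$\tfrac12k+\tfrac12\cdot\tfrac k2=\tfrac34k.$$
By Markov's inequality, more than $i$ promising entries are processed with probability at most $(2h)^\kappa(3/4)^i$. The expected number processed is at most
$$\sum_{i\ge0}\min\{1,(2h)^\kappa(3/4)^i\}\le\rho.$$
So the expected number of recursive calls is at most $2\rho$.

*Cost.* The list has constant length. Building it, running the tests and translating the returned sides have expected cost at most $c\,m_Q$, for a constant $c$ that also covers the base case.

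Assume inductively that a call on a smaller quotient $Q'$ has expected cost at most $2c\,m_{Q'}$. Each call uses fresh randomness. By (4), the total expected cost is at most
$$c\,m_Q+2\rho\cdot2c\cdot\frac{3\kappa m_Q}{h}\le2c\,m_Q.\qquad∎$$

### 4.4 Completing the proof

One *trial* first calls $\mathcal A$ on $G$ a constant number of times and takes the smallest cut value found. This value equals $\lambda$ with probability at least $3/4$.

The trial then runs $\mathrm{Solve}(G)$ with that value. It aborts if the cost would exceed $8cm$. It also aborts if a step is undefined, which can happen only when the value is wrong.

If the value is correct, Markov's inequality bounds the probability of aborting by $1/4$. So a trial has worst-case cost $O(m)$ and returns $A^*$ with probability at least
$$\tfrac34\left(\tfrac12-\tfrac14\right)=\tfrac3{16}.$$
Amplification over $O(\log(1/\delta))$ trials reduces the error to $\delta$.

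Every call to $\mathcal A$ is on a reweighted quotient of the perturbed graph. This gives the stated bounds on sizes and weights, and proves Theorem 1. ∎

## 5. High probability: proof of Theorem 3

In this section, $\tilde O$ hides factors polylogarithmic in $n$. We use the following published results.

- **(R1)** The largest $\omega$ such that the edges of weight at least $\omega$ connect the graph can be found deterministically in $O(m)$ time [Cam78].
- **(R2)** For polynomially bounded integer weights, one can compute whp, in $O(m)+\tilde O(n)$ time, a weighted graph with $\tilde O(n)$ edges that preserves every cut within a factor $1\pm0.01$. This is the sampling by Nagamochi–Ibaraki indices of [FHHP19].
- **(R3)** In $O(m+n\log^3n)$ time one can construct $O(\log n)$ spanning trees such that, whp, a fixed minimum cut is crossed by at most two edges of one of them [Kar00, Theorem 4.1]. Also, a minimum cut can be found whp in $O(m\log^3n)$ time [Kar00].
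- **(R4)** For $\alpha\ge1$, a connected graph has $n^{O(\alpha)}$ cuts of weight at most $\alpha$ times the minimum [KS96].

We abort the algorithm if it exceeds its time bound. Any inverse-polynomial error can be reduced to $n^{-c}$ by amplification over constantly many runs.

**Range structures.** We use a wide range tree, as in [GMW21]. Given a graph with $k$ edges and a vertex order, represent each edge $uv$ by the weighted points $(u,v)$ and $(v,u)$. Build a $B$-ary tree on the first coordinate. Each node stores its points sorted by the second coordinate, with prefix sums of their weights.

After one counting sort, each level is built in $O(k+n)$ time. The total is $O((k+n)\log_Bn)$. The edges between two disjoint intervals form $O(B\log n)$ contiguous pieces of these lists, so their total weight can be found in $\tilde O(B)$ time. With fan-out 2, we can also list these edges, or sample them proportionally to weight, in $\tilde O(1)$ time per query and per edge returned.

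### 5.1 A sparse approximation

The value $\omega$ from (R1) satisfies $\omega\le\lambda\le m\omega$. Cap all weights at $2m\omega$ and round them up to multiples of $\omega/(100m)$. In this unit they are polynomially bounded integers. The rounding adds at most $\lambda/100$ to any cut.

Applying (R2) gives a graph $\tilde G$ with $\tilde O(n)$ edges whose cut function satisfies
$$0.99\min\{d(S),2\lambda\}\le\tilde d(S)\le1.03\,d(S).\tag{5}$$
Compute its minimum cut value $\mu$ by (R3). Then $0.99\lambda\le\mu\le1.03\lambda$.

Call a side *light* if $\tilde d(S)\le1.1\mu$, and *very light* if $\tilde d(S)\le1.05\mu$.

**Lemma 11.** The side $A^*$ is very light. If $S$ is very light and $d(S')\le d(S)$, then $S'$ is light.

*Proof.* First, $\tilde d(A^*)\le1.03\lambda\le1.05\mu$.

If $S$ is very light, then $\tilde d(S)<0.99\cdot2\lambda$, so (5) gives $d(S)\le1.05\mu/0.99$. Hence $\tilde d(S')\le1.03\cdot1.05\mu/0.99<1.1\mu$. ∎

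### 5.2 One structure for all light cuts

Keep each edge $e$ of $\tilde G$ independently with probability $\min\{1,\gamma\tilde w_e\ln n/\mu\}$, for a large constant $\gamma$.

A cut of weight $\alpha\mu$ loses all its edges with probability at most $n^{-\gamma\alpha}$. By (R4) and a union bound, the sample is connected whp. There are polynomially many light sides, so by a Chernoff bound, whp each of them has only $O(\log n)$ sampled edges leaving it.

Let $\pi$ be a preorder of a spanning tree of the sample. By (1), whp
$$\operatorname{cr}_\pi(S)=O(\log n)\quad\text{for every light side }S.\tag{6}$$

Build one range structure of fan-out $B$ for the **exact** graph $G$ in the order $\pi$. This takes $O(m\log_Bn)$ time. Also compute the trees of (R3) for $G$. No later step scans the edges of $G$.

Fix one of these trees $T$ and root it at 0. For $u\ne0$, let $D_u$ be the set of descendants of $u$, including $u$. The sides crossed by one or two edges of $T$ are the sets $D_u$ and $D_u\triangle D_v$ with $u\ne v$. Call them *$T$-sides*.

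**Lemma 12.** After $\tilde O(n)$ preprocessing for $T$, we can compute $\tilde d(S)$ and $\min S$ for any $T$-side $S$ in $\tilde O(1)$ time. If $S$ is light, we can compute $d(S)$ exactly in $\tilde O(B)$ time.

*Proof.* Both $S$ and its complement consist of $O(1)$ intervals of a preorder of $T$. A binary range structure for $\tilde G$ in this preorder gives $\tilde d(S)$. A range-minimum table gives $\min S$.

Now view the consecutive pairs of $\pi$ as a path with $n-1$ edges. Build a binary range structure for this path in the preorder of $T$. If $S$ is light, then by (6) this structure lists all pairs separated by $S$ in $\tilde O(1)$ time.

These pairs describe $S$ and its complement as $O(\log n)$ intervals of $\pi$. Hence $d(S)$ is the sum of $O(\log^2n)$ queries to the structure for $G$. ∎

### 5.3 Covering the canonical side by small tables

This step follows [MN20, GMW21]. A *vertical path* is a subpath of a root-to-leaf path of $T$. Two vertices are *unrelated* if neither is an ancestor of the other.

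A *table* is a pair $(R,C)$ of sets of non-root vertices, each contained in a vertical path, such that one of the following holds:

1. every $u\in R$ is unrelated to every $v\in C$; or
2. every $u\in R$ is a proper ancestor of every $v\in C$.

Its entry in row $u\in R$ and column $v\in C$ is the side $D_u\triangle D_v$.

**Lemma 13.** In $\tilde O(n)$ time one can construct tables with $\tilde O(n)$ rows and columns in total, with the following property. If exactly two edges of $T$ leave $A^*$, then whp $A^*$ is an entry of some table.

*Proof.* Heavy-path decomposition partitions the non-root vertices into vertical paths so that every tree path meets $O(\log n)$ of them.

To cover pairs on one heavy path, make a table from its upper and lower halves, and recurse on both halves. Over all heavy paths, this uses $O(n\log n)$ rows and columns.

To cover the other pairs, sample for each $u\ne0$ a total of $\Theta(\log n)$ edges of $\tilde G$ leaving $D_u$, independently and proportionally to weight. Let $\Pi(u)$ be the set of heavy paths met by the tree paths between the endpoints of these edges. Then $|\Pi(u)|=O(\log^2n)$.

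For distinct heavy paths $P,P'$, put
$$R=\{u\in P:P'\in\Pi(u)\},\qquad C=\{v\in P':P\in\Pi(v)\}.$$
Sorting produces all such pairs with $R$ and $C$ nonempty in $\tilde O(n)$ time. Their total size is $O(n\log^2n)$.

Name the two paths so that no vertex of $P'$ is an ancestor of a vertex of $P$. Each vertex of $P$ is then either an ancestor of all of $P'$ or unrelated to all of $P'$. Splitting $R$ accordingly gives at most two tables.

Now suppose $A^*=D_u\triangle D_v$ with $u\in P$ and $v\in P'$. Let $y$ be the weight in $\tilde G$ of the edges that leave both $D_u$ and $D_v$. By Lemma 11,
$$2y=\tilde d(D_u)+\tilde d(D_v)-\tilde d(A^*)\ge\tilde d(D_u)-0.05\mu\ge0.95\,\tilde d(D_u).$$
So each edge sampled for $u$ leaves $D_v$ with probability greater than $1/3$. When it does, its tree path contains $v$. Thus $P'\in\Pi(u)$ whp, and by symmetry $P\in\Pi(v)$ whp. ∎

### 5.4 Searching a table using only light entries

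For a row $u$, put $X=D_u$ in a table of type 1 and $X=V\setminus D_u$ in a table of type 2. For a column $v$, put $Y=D_v$. Order the rows and columns so that
$$X_1\subsetneq X_2\subsetneq\cdots\qquad\text{and}\qquad Y_1\subsetneq Y_2\subsetneq\cdots.$$
Every $X_i$ is disjoint from every $Y_j$. Entry $(i,j)$ is $X_i\cup Y_j$ in type 1 and its complement in type 2.

Write $w(X,Y)$ for the weight between $X$ and $Y$. The cut value of entry $(i,j)$ is
$$a_{ij}=d(X_i)+d(Y_j)-2w(X_i,Y_j).$$
For $i<i'$ and $j<j'$, it follows that
$$a_{ij}+a_{i'j'}-a_{ij'}-a_{i'j}=-2w(X_{i'}\setminus X_i,\ Y_{j'}\setminus Y_j)\le0.$$
This is the Monge inequality. It implies that the column of the leftmost row minimum is nondecreasing in the row. The same holds for $\tilde d$, and for any subset of the rows.

The usual divide-and-conquer search therefore finds all leftmost row minima. It scans the middle row within the current column range, then recurses above and below with the range split at the minimum found. It inspects $O((|R|+|C|)\log n)$ entries.

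We run this search twice on each table.

1. Run it with $\tilde d$. Keep only the rows that contain a very light entry.
2. Run it with $d$ on the kept rows. For each inspected entry, first compute $\tilde d$. Skip the entry if it is not light, and otherwise compute $d$ by Lemma 12.

Skipping does not change the result of the second search. By Lemma 11, every $d$-minimum of a kept row is light. By induction, the current column range contains the leftmost $d$-minimum of the middle row. The scan therefore finds exactly that entry.

The *candidates* of $T$ are the row minima from the second searches, together with all light sides $D_u$. Over all trees, output the candidate minimizing $(d(S),\min S)$.

*Correctness.* Whp, some tree has at most two edges leaving $A^*$. If it has one, then $A^*$ is a light side $D_u$ and hence a candidate.

If it has two, then whp $A^*$ is a table entry by Lemma 13. Its row is kept by Lemma 11. The entries of one row have distinct sizes, while all minimum-cut sides of $G$ have the same size. Thus $A^*$ is the unique minimum of its row, and again it is a candidate.

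In both cases $A^*$ is the output, because it uniquely minimizes $(d(S),\min S)$ in the perturbed graph.

*Running time.* The shared preprocessing takes $O(m\log_Bn)+\tilde O(n)$ time. Each of the $O(\log n)$ trees requires $\tilde O(n)$ preprocessing and $\tilde O(n)$ evaluations of cost $\tilde O(B)$ each. The total is $O(m\log_Bn)+\tilde O(nB)$. This proves Theorem 3. ∎

## 6. What remains open

Corollary 2 is optimal for constant error, and Theorem 3 is optimal for inverse-polynomial error when $m\ge n^{1+\varepsilon}$. We do not obtain linear time with inverse-polynomial error on sparse weighted graphs. To our knowledge, that is open even without pseudo-determinism.

## References

- **[AV26]** A. Agarwala and N. Varma. Pseudodeterministic algorithms for minimum cut problems. ITCS 2026. arXiv:2512.23468.
- **[Cam78]** P. M. Camerini. The min-max spanning tree problem and some extensions. *Inform. Process. Lett.* 7, 1978.
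- **[Cha99]** T. M. Chan. Geometric applications of a randomized optimization technique. *Discrete Comput. Geom.* 22, 1999.
- **[FHHP19]** W. S. Fung, R. Hariharan, N. J. A. Harvey and D. Panigrahi. A general framework for graph sparsification. *SIAM J. Comput.* 48, 2019.
- **[GG11]** E. Gat and S. Goldwasser. Probabilistic search algorithms with unique answers and their cryptographic applications. ECCC TR11-136, 2011.
- **[GH26]** I. Gholami and M. Hajiaghayi. Linear minimum cut and near-linear single-source shortest paths. arXiv:2611.34911, 2026. We cite the version with this title. The version titled *Linear Single-Source Shortest Path and Minimum Cut, Almost* gives $O((m+n)2^{O(\log^*n)})$ time, which Theorem 1 also preserves.
- **[GMW20]** P. Gawrychowski, S. Mozes and O. Weimann. Minimum cut in $O(m\log^2n)$ time. ICALP 2020. arXiv:1911.01145.
- **[GMW21]** P. Gawrychowski, S. Mozes and O. Weimann. A note on a recent algorithm for minimum cut. SOSA 2021. arXiv:2008.02060.
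- **[GT85]** H. N. Gabow and R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. System Sci.* 30, 1985.
- **[Kar00]** D. R. Karger. Minimum cuts in near-linear time. *J. ACM* 47, 2000.
- **[Ken26]** Y. Kenneth-Mordoch. Faster pseudo-deterministic minimum cut. arXiv:2602.14550, 2026.
- **[KKT95]** D. R. Karger, P. N. Klein and R. E. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. *J. ACM* 42, 1995.
- **[KS96]** D. R. Karger and C. Stein. A new approach to the minimum cut problem. *J. ACM* 43, 1996.
- **[MN20]** S. Mukhopadhyay and D. Nanongkai. Weighted min-cut: sequential, cut-query, and streaming algorithms. STOC 2020.
- **[NI92]** H. Nagamochi and T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. *Algorithmica* 7, 1992.
- **[Vos91]** M. D. Vose. A linear algorithm for generating random numbers with a given distribution. *IEEE Trans. Software Eng.* 17, 1991.
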